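\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\domdim}{domdim}
\newcommand{\kk}{\Bbbk}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
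\newcommand{\fz}{\mathfrak z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\sT}{\mathsf T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Lot}{\otimes^{\mathbf L}_S}

\begin{document}

\title[Double centralizers for generalized Schur algebras]{Double centralizers and dominant dimension for generalized Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $d\leq n$, we determine exactly when the double centralizer property passes from a superalgebra $A$ to the generalized Schur algebra $T^A_\fa(n,d)$ of Kleshchev and Muth. More generally, over any commutative Noetherian ring, we find the degree of the first non-zero higher extension group. The same method gives the dominant dimension of $T^A_\fa(n,d)$ and a criterion for self-injectivity.
\end{abstract}

\maketitle

\section{Introduction}

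Let $\kk$ be a commutative Noetherian ring and $A\neq0$ a unital $\kk$-superalgebra. Fix a subalgebra $\fa\subseteq A_\ev$ containing $1_A$, such that $\fa$, $A_\ev/\fa$ and $A_\od$ are free $\kk$-modules of finite rank. For positive integers $n,d$, Kleshchev and Muth \cite{KM1} attach to these data a \emph{generalized Schur algebra} $T^A_\fa(n,d)$. They work over a domain of characteristic $0$, where it is a sublattice of $S^A(n,d)=(M_n(A)^{\otimes d})^{\mathfrak S_d}$, equal to $S^A(n,d)$ if $\fa=A_\ev$. The construction makes sense over every $\kk$ and commutes with extension of scalars, see \S\ref{SSPairs}. Among these algebras are the Turner doubles which describe RoCK blocks of symmetric groups \cite{EK1,EK2}.

An idempotent $e$ of an algebra $R$ is a \emph{double centralizer idempotent} if left multiplication
$$\lambda:R\to\End_{eRe}(Re)$$
is bijective. Each idempotent $e\in\fa$ gives an idempotent $\xi^e=(e1_n)^{\otimes d}\in T^A_\fa(n,d)$. For $d\leq n$ and a principal ideal domain $\kk$ of characteristic $0$, it is proved in \cite[Theorems 5 and 6]{KM1} that the double centralizer property passes from $e$ to $\xi^e$ in two cases. The first is $\fa=A_\ev$. The second is the extended zigzag algebra $Z$, with vertex idempotents $e_0,\dots,e_\ell$ spanning $\fa=\fz$, and $e=e_0+\dots+e_{\ell-1}$. An example at the end of \cite{KM1} shows that the property can be lost. We give a necessary and sufficient condition.

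\begin{MainTheorem}\label{T1}
Let $\kk$ be a Noetherian domain of characteristic $0$, let $e\in\fa$ be an idempotent, and let $d\leq n$. Then $\xi^e$ is a double centralizer idempotent for $T^A_\fa(n,d)$ if and only if $e$ is a double centralizer idempotent for $A$ and, for all $x\in A_\ev$,
\begin{equation}\label{ECrit}
x\,\fa\, e\subseteq\fa+d!\,A_\ev\quad\Longrightarrow\quad x\in\fa+d!\,A_\ev .
\end{equation}
\end{MainTheorem}

Condition (\ref{ECrit}) is vacuous if $\fa=A_\ev$. It holds for $Z$ because $e$ acts on $Z_\ev/\fz$ as the identity. So both theorems quoted above are special cases.

Theorem~\ref{T1} comes from an exact formula for a finer invariant. Define the \emph{depth} of $e\in R$ by
$$
\dep(R,e):=\begin{cases}
0&\text{if $\lambda$ is not injective},\\
1&\text{if $\lambda$ is injective but not surjective},\\
1+\inf\{i\geq1\mid\Ext^i_{eRe}(Re,Re)\neq0\}&\text{if $\lambda$ is bijective},
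\end{cases}
$$
where $\inf\varnothing=\infty$. The double centralizer property says that $\dep(R,e)\geq2$. The filtration $\fa\subseteq\fa\oplus A_\od\subseteq A$ has associated graded algebra
$$G=G_0\oplus G_1\oplus G_2=\fa\oplus A_\od\oplus A_\ev/\fa,$$
and we view right $\fa$-modules as graded $G$-modules concentrated in degree $0$. If $\kk$ is a field of characteristic $p>0$, set
\begin{equation}\label{ERho}
\rho(A,\fa,e):=\inf\{\,i+(p-1)j\mid\Ext^i_G(\fa/\fa e\fa,G)_{2-j}\neq0\,\}.
\end{equation}
The subscript is the internal degree, so only $j\geq0$ can occur. For a prime ideal $\fp$ of $\kk$, we write $A(\fp)$, $\fa(\fp)$, etc.\ for the extensions of scalars to the residue field $\kk(\fp)$.

\begin{MainTheorem}\label{T2}
Let $e\in\fa$ be an idempotent, $d\leq n$ and $T=T^A_\fa(n,d)$.
\begin{enumerate}
\item[(i)] If $\kk$ is a field of characteristic $p$, then
$$\dep(T,\xi^e)=\begin{cases}\dep(A,e)&\text{if $p=0$ or $p>d$},\\
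\min\{\dep(A,e),\,\rho(A,\fa,e)\}&\text{if $0<p\leq d$}.\end{cases}$$
\item[(ii)] For any commutative Noetherian ring $\kk$,
$$\dep(T,\xi^e)=\min\Big\{\dep(A,e),\ \inf_{\fp\,\ni\, d!}\big(\depth\kk_\fp+\rho(A(\fp),\fa(\fp),e)\big)\Big\}.$$
\end{enumerate}
\end{MainTheorem}

The paper is organized as follows. Section~\ref{SPrelim} contains generalities on depth and a functorial description of $T^A_\fa(n,d)$. In Section~\ref{SCusp} we use induction and restriction to reduce the computation of depth to Frobenius twists of $\fa$-modules. The main step is Theorem~\ref{TTor} in Section~\ref{STwist}, which expresses the homology of these twists through $\Tor$-groups over $G$. Theorems~\ref{T1} and~\ref{T2} are deduced in Section~\ref{SDCP}, where we also settle the zigzag case for all parameters:

\begin{MainTheorem}\label{T3}
Let $\ell\geq1$ and $e=e_0+\dots+e_{\ell-1}\in Z$. Over any $\kk$, the depth $\dep(T^Z_\fz(n,d),\xi^e)$ equals $2\ell$ if $d\leq n$, and equals $0$ if $d>n$.
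\end{MainTheorem}

Thus the hypothesis $d\leq n$ cannot be weakened in Theorems~\ref{T1} and~\ref{T2}. We do not classify the cases with $d>n$ for general $A$.

Section~\ref{SDom} concerns the dominant dimension. Over a field, choose an idempotent $\varepsilon\in\fa$ with the following property: a simple right $\fa$-module $L$ has $L\varepsilon\neq0$ if and only if the graded injective envelope over $G$ of $L$, placed in degree $2$, is a direct summand of $G$.

\begin{MainTheorem}\label{T4}
Let $\kk$ be an algebraically closed field of characteristic $p$, $d\leq n$ and $T=T^A_\fa(n,d)$.
\begin{enumerate}
\item[(i)] If $p=0$ or $p>d$, then $\domdim T=\domdim A$, and $T$ is self-injective if and only if $A$ is.
\item[(ii)] If $0<p\leq d$, then $\domdim T=\min\{\domdim A,\,\rho(A,\fa,\varepsilon)\}$. Moreover, $T$ is self-injective if and only if $G$ is self-injective with right socle contained in $G_2$.
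\end{enumerate}
\end{MainTheorem}

The last condition holds whenever $A$ has an $(A,\fa)$-symmetrizing form in the sense of \cite{KM1}. So (ii) gives a converse, at the level of self-injectivity, to the symmetricity theorem \cite[Theorem 4]{KM1}. For $A=\kk$ it recovers the dominant dimension $2(p-1)$ of the classical Schur algebra, due to Fang and Koenig \cite{FK}. For $A=Z$ it gives $2\ell$. This is the dominant dimension of the non-semisimple blocks of $q$-Schur algebras in quantum characteristic $\ell+1$ \cite{FHK}, as predicted by the conjecture on RoCK blocks in \cite{KM2}.

Several tools come from the theory of strict polynomial functors: the sum-diagonal adjunction, Pirashvili's vanishing lemma, and the Koszul complex computation of the homology of Frobenius twists \cite{FLS,FS}. Lemma~\ref{LTheta} also reflects the Koszul duality of \cite{Ch,Kr,To}. Functor categories for $S^A(n,d)$ were studied by Axtell \cite{Ax}, and dominant dimension over Noetherian rings by Cruz, see \cite{Cr}. We prove what we need from these sources.

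\section{Preliminaries}\label{SPrelim}

Over a field, a \emph{module} is a finite dimensional supermodule, and it is a right module unless we say otherwise. Exact sequences, simple modules and injective envelopes refer to even homomorphisms. The spaces $\Hom$ and $\Ext$ include their odd parts, so they agree with those of the underlying ordinary modules. We write $\add$ for closure under finite direct sums, direct summands and parity change.

\subsection{Depth}
Let $R$ be a finite dimensional superalgebra over a field, and $\cJ=\add\cJ$ a class of injective modules. Call a module $N$ \emph{$\cJ$-torsion} if $\Hom_R(N,J)=0$ for all $J\in\cJ$. Such modules form a Serre subcategory. Let $\dep_\cJ M$ be the supremum of all $r$ for which there is an exact sequence $0\to M\to J^0\to\dots\to J^{r-1}$ with all $J^i\in\cJ$. The minimal injective resolution of $M$ shows that
\begin{equation}\label{EDep}
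\dep_\cJ M=\inf\{m\mid\Ext^m_R(N,M)\neq0\text{ for some $\cJ$-torsion }N\},
\end{equation}
and that it suffices to consider simple $N$.

If $\cJ$ consists of all projective-injective modules, then $\dep_\cJ R$ is the dominant dimension $\domdim R$. The superstructure does not affect this number, since the functor forgetting parity is exact and has an exact two-sided adjoint. The next lemma goes back to M\"uller \cite{Mu}.

\begin{Lemma}\label{LMuller}
Let $e\in R$ be an even idempotent and $\cJ=\add(Re)^*$. Then the $\cJ$-torsion modules are the modules killed by $e$, and $\dep(R,e)=\dep_\cJ R$.
\end{Lemma}
\begin{proof}
The first claim follows from $\Hom_R(N,(Re)^*)=(Ne)^*$. The functors $\Hom_{eRe}(Re,-)$ and $J\mapsto Je$ are inverse equivalences between the injective $eRe$-modules and $\cJ$. If $\dep(R,e)\geq r$, applying the first functor to an injective resolution of $Re$ gives an exact sequence $0\to R\to J^0\to\dots\to J^{r-1}$. Conversely, multiplying such a sequence by $e$ gives the beginning of an injective resolution of $Re$, from which $\Hom_{eRe}(Re,-)$ recovers $J^0\to\dots\to J^{r-1}$. Hence $\dep(R,e)\geq r$.
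\end{proof}

We pass from fields to rings by a standard depth formula, cf.\ \cite{FI}. For a complex $C$, let $\inf C$ be the least degree in which it has non-zero cohomology.

\begin{Lemma}\label{LFibre}
If $C$ is a cochain complex of finitely generated projective $\kk$-modules in non-negative degrees, then
$$\inf C=\inf_\fp\{\depth\kk_\fp+\inf C(\fp)\}.$$
If $R$ is a $\kk$-algebra, finitely generated and projective over $\kk$, and $e\in R$ is an idempotent, then
$$\dep(R,e)=\inf_\fp\{\depth\kk_\fp+\dep(R(\fp),e)\}.$$
\end{Lemma}
\begin{proof}
Resolving $\kk(\fp)$ by free $\kk_\fp$-modules of finite rank gives
$$\RHom_{\kk_\fp}(\kk(\fp),C_\fp)\cong\RHom_{\kk_\fp}(\kk(\fp),\kk_\fp)\otimes_{\kk_\fp}C_\fp.$$
The first factor on the right is represented by a bounded below complex of $\kk(\fp)$-vector spaces whose cohomology starts in degree $\depth\kk_\fp$. So the cohomology of the right hand side starts in degree $\depth\kk_\fp+\inf C(\fp)$. The left hand side has no cohomology below $m:=\inf C$. If $m<\infty$, its $m$th cohomology is $\Hom_{\kk_\fp}(\kk(\fp),H^m(C)_\fp)$, which is non-zero when $\fp$ is an associated prime of $H^m(C)$. This proves the first formula.

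For the second, use the bar resolution of $Re$ over $eRe$ to form
$$C:\quad R\xrightarrow{\lambda}\Hom_\kk(Re,Re)\to\Hom_\kk(Re\otimes eRe,Re)\to\cdots,$$
with $R$ in degree $0$. Then $\inf C=\dep(R,e)$, and $C$ commutes with extension of scalars.
\end{proof}

\subsection{Pairs}\label{SSPairs}
A \emph{pair} is a $\kk$-supermodule $X$ with a submodule $X^\circ\subseteq X_\ev$, such that the components of
$$\gr X=\gr_0X\oplus\gr_1X\oplus\gr_2X:=X^\circ\oplus X_\od\oplus X_\ev/X^\circ$$
are free of finite rank. Lifting bases of the components gives an \emph{adapted basis} of $X$, whose elements have \emph{degree} $0$, $1$ or $2$. Let $\Xi_j$ be the pair of rank one with a basis element of degree $j$.

Morphisms of pairs are the even maps $X\to Y$ sending $X^\circ$ into $Y^\circ$. The tensor product is given by $(X\otimes Y)^\circ=X^\circ\otimes Y^\circ$. An even free module $V$ is regarded as a pair with $V^\circ=V$. With $A^\circ=\fa$, the superalgebra $A$ is an algebra in the category of pairs, and we call its modules in this category \emph{$A$-pairs}. If $X$ is an $A$-pair, then $\gr X$ is a graded $G$-module.

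Using divided, symmetric and exterior algebras, define the graded algebra
$$\sT(X)=\bigoplus_{d\geq0}\sT^d(X):=\big(\Gamma(X^\circ)\otimes_{\Sym(X^\circ)}\Sym(X_\ev)\big)\otimes\Lambda(X_\od).$$
We denote its product by $*$ and the divided powers of $x\in X^\circ$ by $\gamma_d(x)$. The construction is functorial and commutes with extension of scalars. Also $\sT(X\oplus Y)=\sT(X)\otimes\sT(Y)$, so the diagonal map gives a coproduct $v\mapsto\sum v_{(1)}\otimes v_{(2)}$. An adapted basis identifies $\sT(X)$ with
$$\Gamma(\gr_0X)\otimes\Lambda(\gr_1X)\otimes\Sym(\gr_2X)$$
and provides a basis of monomials. The \emph{weight} of a monomial is the sum of the degrees of the basis elements in it, counted with multiplicity.

Suppose that $\kk$ is a domain of characteristic $0$. Sending $\gamma_d(x)$ to $x^{\otimes d}$ and $*$ to the signed shuffle product embeds $\sT^d(X)$ into $(X^{\otimes d})^{\mathfrak S_d}$. The signed isomorphism $\mu:X^{\otimes d}\otimes Y^{\otimes d}\to(X\otimes Y)^{\otimes d}$ satisfies
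\begin{equation}\label{EMu}
\mu(\gamma_d(x),\gamma_d(y))=\gamma_d(x\otimes y),\qquad
\mu(u*u',v)=\sum\pm\,\mu(u,v_{(1)})*\mu(u',v_{(2)})
\end{equation}
on these submodules, together with the mirror image of the second identity. Here the sum is over the terms of matching degrees. The second identity holds because $v$ is $\mathfrak S_d$-invariant. For $d>1$, every monomial is a divided power or a product of monomials of smaller degrees. So, by induction, $\mu$ restricts to a map
$$\mu:\sT^d(X)\otimes\sT^d(Y)\to\sT^d(X\otimes Y).$$

For general $\kk$, define $\mu$ by choosing adapted bases and extending scalars from $\Z$. Every morphism of pairs is a specialization of a morphism over a polynomial ring with integer coefficients. Hence $\mu$ is natural, and in particular independent of the bases. It is associative and unital and satisfies (\ref{EMu}), since this is so over $\Z$. In the same way, inspection of tensor powers shows that \emph{neither $\mu$ nor any map induced by a morphism of pairs increases weight}.

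We obtain the superalgebra
$$T^A_\fa(n,d):=\sT^d(M_n(A)),$$
with the idempotent $\xi^e=\gamma_d(e1_n)$. Over a domain of characteristic $0$, the monomials are, up to sign, the basis elements $\eta^{\boldsymbol b}_{\boldsymbol r,\boldsymbol s}$ of \cite{KM1}, see \cite[\S4.3]{KM1}. So this is the algebra defined there.

\subsection{Duality}
Let $X^\vee$ be the dual supermodule $X^*$, with $(X^\vee)^\circ$ the annihilator of $X^\circ$ in $(X^*)_\ev$. Then $\gr_j(X^\vee)=(\gr_{2-j}X)^*$. Accordingly, for a graded module $U$ we define $U^\vee$ by $(U^\vee)_j=(U_{2-j})^*$. Evaluation is a morphism of pairs $X\otimes X^\vee\to\Xi_2$, and $\sT^d(\Xi_2)=\kk$. The following is a version of the duality behind \cite[Theorem 4]{KM1}.

\begin{Lemma}\label{LDual}
The pairing $\sT^d(X)\otimes\sT^d(X^\vee)\to\kk$ induced by $\mu$ is perfect. If $X$ is a right $M_n(A)$-pair, it identifies $\sT^d(X)^*$ with $\sT^d(X^\vee)$ as a left $T^A_\fa(n,d)$-module.
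\end{Lemma}
\begin{proof}
By (\ref{EMu}), the pairing for a direct sum is, up to signs, the tensor product of the pairings for the summands. So we may assume that $X$ has rank one. If $X$ is odd, only $d\leq1$ matters and the claim is clear. If $X$ is even, use $\mu(\gamma_d(x),y^{*d})=(x\otimes y)^{*d}$ or its mirror image. The second statement follows from the naturality and associativity of $\mu$.
\end{proof}

\section{Reduction to cuspidal modules}\label{SCusp}

In this section $\kk=\F$ is an algebraically closed field of characteristic $p\geq0$.

\subsection{Induction and restriction}
Let $\cT_d$ be the category whose objects are the finite dimensional even vector spaces, with morphisms
$$\cT_d(V,W)=\sT^d(\Hom_\F(V,W)\otimes A)$$
composed by means of $\mu$. A module \emph{of degree $d$} is a right $\cT_d$-module, that is, a family of superspaces $M(V)$ with even, associative and unital maps $M(W)\otimes\cT_d(V,W)\to M(V)$.

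The identity of $\F^m$ is the sum of the orthogonal idempotents
$$\xi_\nu=\gamma_{\nu_1}(E_{11})*\dots*\gamma_{\nu_m}(E_{mm})$$
over the compositions $\nu$ of $d$, and each of them factors through $\F^d$. Hence, for $n\geq d$, evaluation at $\F^n$ identifies the modules of degree $d$ with the $T^A_\fa(n,d)$-modules. A right $A$-pair $X$ gives a module
$$\sT^d_X:V\mapsto\sT^d(V^*\otimes X),$$
and the regular module corresponds to $\sT^d_{A^n}$.

Consider also the category whose objects are couples $(V,V')$, with morphism spaces
$$\sT^d\big((\Hom_\F(V,W)\oplus\Hom_\F(V',W'))\otimes A\big)=\bigoplus_{c+c'=d}\cT_c(V,W)\otimes\cT_{c'}(V',W').$$
Its modules are direct sums of $\cT_c\otimes\cT_{c'}$-modules. The functors $(V,V')\mapsto V\oplus V'$ and $V\mapsto(V,V)$ between this category and $\cT_d$ are adjoint on both sides, with units and counits obtained by applying $\gamma_d$ to the usual linear maps. Precomposing with them and taking the $(c,c')$-component gives exact functors $\Res_{c,c'}$ and $\Ind_{c,c'}$, again adjoint on both sides. Thus $\Res_{c,c'}M(V,V')$ is the summand of $M(V\oplus V')$ cut out by $\gamma_c(1_V)*\gamma_{c'}(1_{V'})$, and $\Ind_{c,c'}(M\boxtimes M')$ is the tensor product defined by the coproduct. We have
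\begin{equation}\label{EResInd}
\Res_{c,c'}\sT^d_X\cong\sT^c_X\boxtimes\sT^{c'}_X,\qquad
\sT^d_{X\oplus X'}\cong\bigoplus_{c+c'=d}\Ind_{c,c'}(\sT^c_X\boxtimes\sT^{c'}_{X'}).
\end{equation}

\subsection{Cuspidal modules}
Call $M$ \emph{cuspidal} if $\Res_{c,c'}M=0$ whenever $c,c'>0$, and \emph{induced} if it is in the image of some $\Ind_{c,c'}$ with $c,c'>0$. The same definitions apply to left modules, and both notions are preserved by vector space duality. By adjunction, all $\Ext$-groups between a cuspidal and an induced module vanish. Dualizing, we get
\begin{equation}\label{EVanish}
\Tor_*(N,M)=0\quad\text{if one of $N,M$ is cuspidal and the other is induced.}
\end{equation}

The modules of degree $1$ are the $A$-modules, and all of them are cuspidal. If $p>0$ and $q$ is a power of $p$, let $U^{(q)}$ be the extension of scalars of a vector space $U$ along the $q$th power map of $\F$.

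\begin{Lemma}\label{LCusp}
Non-zero cuspidal modules of degree $q>1$ exist only if $p>0$ and $q$ is a power of $p$. In that case they are the modules
$$L^{[q]}:V\mapsto(V^*\otimes L)^{(q)},$$
where $L$ is an $\fa$-module. A divided power $\gamma_q(x)$ acts as $x^{(q)}$, and a $*$-product of elements of positive degrees acts as zero. The module $L^{[q]}$ is simple if and only if $L$ is.
\end{Lemma}
\begin{proof}
Call a morphism decomposable if it is a sum of $*$-products of elements of positive degrees. By (\ref{EMu}), these form an ideal of $\cT_q$. The idempotents $\gamma_c(1_V)*\gamma_{c'}(1_{V'})$ with $c,c'>0$ are decomposable. Conversely, a product $u*u'$ is the composite $V\to V\oplus V\to W\oplus W\to W$, whose middle map is $u\otimes u'$, and so it factors through such an idempotent. Hence the cuspidal modules are the modules over the quotient by this ideal.

For any pair $X$, the only monomials in $\sT^q(X)$ that can be indecomposable are the $\gamma_q(x)$. They are indecomposable exactly when all $\binom qc$ with $0<c<q$ vanish in $\F$, that is, when $q$ is a power of $p$. In that case $\gamma_q(x)\mapsto x^{(q)}$ identifies the indecomposable quotient with $(X^\circ)^{(q)}$. So the quotient category has morphism spaces $(\Hom_\F(V,W)\otimes\fa)^{(q)}$, and it is Morita equivalent to $\fa^{(q)}$. Since $\F$ is perfect, every $\fa^{(q)}$-module has the form $L^{(q)}$.
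\end{proof}

\subsection{Multiplicative families}
Fix $d\leq n$ and put $P_c:=\sT^c_{A^n}$ for $c\leq d$. For $1\leq c\leq d$, let $\cJ_c=\add\cJ_c$ be a class of injective modules of degree $c$, and set $\cJ_{c,c'}:=\add(\cJ_c\boxtimes\cJ_{c'})$. We call the family \emph{multiplicative} if
$$\Ind_{c,c'}\cJ_{c,c'}\subseteq\cJ_{c+c'}\quad\text{and}\quad\Res_{c,c'}\cJ_{c+c'}\subseteq\cJ_{c,c'}$$
for all $c,c'>0$ with $c+c'\leq d$. By adjunction, $\Res$ and $\Ind$ then preserve torsion modules.

\begin{Proposition}\label{PReduce}
For a multiplicative family, the following hold.
\begin{enumerate}
\item[(i)] $\dep_{\cJ_d}P_d$ is the infimum of all $m$ such that $\Ext^m(N,P_c)\neq0$ for some $c\leq d$ and some cuspidal simple torsion module $N$ of degree $c$.
\item[(ii)] There is a non-zero torsion module of degree $d$ if and only if there is a cuspidal simple torsion module of some degree $c\leq d$.
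\end{enumerate}
\end{Proposition}
\begin{proof}
Put $\delta_c:=\dep_{\cJ_c}P_c$. Let $N\neq0$ be a torsion module of degree $c<d$. Then $N':=\Ind(N\boxtimes P_{d-c})$ is a non-zero torsion module of degree $d$. By (\ref{EResInd}) and the K\"unneth formula,
$$\Ext^m(N',P_d)\cong\Ext^m(N,P_c)\otimes\End(P_{d-c}).$$
So $\delta_d\leq\delta_c$ by (\ref{EDep}). This gives the inequality `$\leq$' in (i) and the `if' part of (ii).

We prove the opposite inequality by induction on $d$, the case $d=1$ being (\ref{EDep}). We may assume that $m:=\delta_d$ is smaller than $\delta_c$ for all $c<d$. Choose a simple torsion module $N$ of degree $d$ with $\Ext^m(N,P_d)\neq0$. It suffices to show that $N$ is cuspidal.

Suppose that $\Res_{c,c'}N\neq0$ with $c,c'>0$. The counit $\Ind\Res N\to N$ is then surjective. Its kernel is torsion, so it has no $\Ext^{m-1}$ with $P_d$. Therefore $\Ext^m(N,P_d)$ embeds into
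$$\Ext^m(\Ind\Res N,P_d)\cong\Ext^m(\Res N,P_c\boxtimes P_{c'}).$$
The outer tensor product of the minimal injective resolutions of $P_c$ and $P_{c'}$ has its terms of degree at most $m$ in $\cJ_{c,c'}$. As $\Res N$ is torsion, the last group is zero, a contradiction.

For the `only if' part of (ii), take a simple torsion module $N$ of the least possible degree. In smaller degrees the family contains all injective modules. So each relevant $\cJ_{c,c'}$ contains an injective cogenerator, and the torsion module $\Res_{c,c'}N$ is zero.
\end{proof}

\section{Homology of Frobenius twists}\label{STwist}

In this section $\F$ is algebraically closed of characteristic $p>0$, the integer $q>1$ is a power of $p$, and $n\geq q$. Put
$$V=\F^n,\qquad E=\End_\F(V),\qquad S=\Gamma^q(E)\subseteq T=\sT^q(E\otimes A).$$
So $S$ is the classical Schur algebra. We identify modules of degree $q$ with $T$-modules. Parity has no effect on $\Tor$-groups, and we ignore it.

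\subsection{The classical Schur algebra}
By Lemma~\ref{LCusp} for $A=\F$, every cuspidal right $S$-module is a direct sum of copies of $I:=(V^*)^{(q)}$. For $\xi:=\xi_{(q,0,\dots,0)}$ we have $\dim I\xi=1$. Consider the $S$-bimodules $D_j:=\sT^q(E\otimes\Xi_j)$, that is,
$$D_0=\Gamma^q(E)=S,\qquad D_1=\Lambda^q(E),\qquad D_2=\Sym^q(E).$$
For $j+j'\leq2$ we have $\Xi_j\otimes\Xi_{j'}=\Xi_{j+j'}$. So $\mu$ and matrix multiplication give bimodule maps $\mu_{j,j'}:D_j\otimes_SD_{j'}\to D_{j+j'}$. Below, $I[s]$ denotes $I$ placed in homological degree $s$.

\begin{Lemma}\label{LTheta}
In the derived category of right $S$-modules there are isomorphisms $\theta_j:I\Lot D_j\to I[(q-1)j]$, for $j=0,1,2$, such that $\theta_0$ is the canonical one and
$$\theta_{j+j'}\circ(1\otimes\mu_{j,j'})=\theta_{j'}[(q-1)j]\circ(\theta_j\otimes1)\qquad(j+j'\leq2).$$
\end{Lemma}
\begin{proof}
The left module $D_j\xi_\nu=\bigotimes_r\sT^{\nu_r}(V\otimes\Xi_j)$ is induced if $\nu$ has at least two non-zero parts. By (\ref{EVanish}), such $\xi_\nu$ kill the right module $\Tor^S_h(I,D_j)$. This module is therefore cuspidal, and it is a sum of $\dim\Tor^S_h(I,D_j\xi)$ copies of $I$.

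For $j=0,1$, let $K_j:=\sT^q(V\otimes(\Xi_j\oplus\Xi_{j+1}))$. Give it the differential induced by the odd map sending the generator of $\Xi_j$ to that of $\Xi_{j+1}$. Over $\Z$, this differential is the restriction of the corresponding signed derivation of the tensor power. These are the exact Koszul complexes
\begin{align*}
K_0:&\quad 0\to\Gamma^qV\to\Gamma^{q-1}V\otimes\Lambda^1V\to\dots\to\Lambda^qV\to0,\\
K_1:&\quad 0\to\Lambda^qV\to\Lambda^{q-1}V\otimes\Sym^1V\to\dots\to\Sym^qV\to0.
\end{align*}
The end terms of $K_j$ are $D_j\xi$ and $D_{j+1}\xi$, and its $q-1$ middle terms are induced. By (\ref{EVanish}),
$$\Tor_h^S(I,D_{j+1}\xi)\cong\Tor^S_{h-(q-1)}(I,D_j\xi).$$
Since $D_0\xi=S\xi$, we conclude that $I\Lot D_j\cong I[(q-1)j]$ for $j=0,1,2$.

We claim that $1\otimes\mu_{1,1}:I\Lot D_1\Lot D_1\to I\Lot D_2$ is an isomorphism. Both sides are isomorphic to $I[2(q-1)]$, so it suffices to check this after multiplying by $\xi$. As $\Xi_1\otimes(\Xi_0\oplus\Xi_1)=\Xi_1\oplus\Xi_2$, the map $\mu$ gives a map $D_1\otimes_SK_0\to K_1$. It commutes with the differentials up to sign, because this is so for the derivations of tensor powers over $\Z$. On the left end terms it is the canonical isomorphism $D_1\otimes_SS\xi\to D_1\xi$, and on the right end terms it is $\mu_{1,1}$. The functor $I\Lot D_1\Lot-$ kills the middle terms of $K_0$, since $I\Lot D_1$ is a shift of $I$. The functor $I\Lot-$ kills the middle terms of $K_1$. The claim now follows from the naturality of the connecting isomorphisms.

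Choose $\theta_1$ arbitrarily, and use the claim to define $\theta_2$ by the required identity for $j=j'=1$. The identities with $j=0$ or $j'=0$ hold because $\mu_{j,j'}$ is then the action of $S$.
\end{proof}

\subsection{Generalized Schur algebras}
For a left $A$-pair $Y$, the space $\sT^q(V\otimes Y)$ is a left $T$-module.

\begin{Theorem}\label{TTor}
Let $L$ be a right $\fa$-module and $Y$ a left $A$-pair. For every $s$ there is an isomorphism of vector spaces
$$\Tor^T_s\big(L^{[q]},\sT^q(V\otimes Y)\big)\cong\bigoplus_{i+(q-1)j=s}\big(\Tor_i^G(L,\gr Y)_j\big)^{(q)}.$$
The same holds with left and right interchanged.
\end{Theorem}
\begin{proof}
The argument is symmetric in left and right. Put $N=L^{[q]}$ and $M=\sT^q(V\otimes Y)$.

\smallskip
\emph{Step 1: a double complex.} Let $Q\to S$ be the bar resolution of the bimodule $S$. Then $\widetilde Q:=T\otimes_SQ\otimes_ST$ is a complex of free $T$-bimodules with an augmentation $\widetilde Q\to T$. The complexes $\widetilde Q^{\otimes_T(m+1)}$, for $m\geq0$, form a double complex augmented to $T$. Its horizontal differential is the alternating sum of the augmentations of the factors. Tensoring on the left with an element of $\widetilde Q_0$ that maps to $1$ contracts the augmented rows. So the total complex is a free bimodule resolution of $T$. Hence $\Tor^T_*(N,M)$ is the homology of the total complex of
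$$C_m:=N\otimes_SQ\otimes_S(T\otimes_SQ)^{\otimes_Sm}\otimes_SM\qquad(m\geq0).$$
The column $C_m$ represents $N\Lot T\Lot\cdots\Lot T\Lot M$, with $m$ factors $T$. We denote its homological degree by $h$. The horizontal differential is the alternating sum of the maps which augment one copy of $Q$ and multiply its two neighbours.

\smallskip
\emph{Step 2: homology of the columns.} Choose a basis of $L$ and adapted bases of $A$ and $Y$. As an $S$-bimodule, $T$ is the direct sum of the modules
$$\bigotimes_b\sT^{m_b}(E\otimes\F b)\qquad\Big(\sum_bm_b=q\Big),$$
where $b$ runs over the basis of $A$. Such a summand has weight $\sum_bm_b\deg b$. Call it \emph{pure} if only one $b$ occurs in it. A pure summand is a copy of $D_{\deg b}$ and has weight $q\deg b$. All other summands are induced as left $S$-modules.

The left $S$-module $M$ decomposes in the same way, with pure summands $D_{\deg y}\xi$ indexed by the basis elements $y$ of $Y$. The right $S$-module $N$ is a sum of copies of $I$ indexed by the basis of $L$, and we give it weight $0$. Adding up the weights gives a decomposition
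$$C_m=\bigoplus_{h,w}C_{m,h,w}.$$
The vertical differential preserves the weight $w$, and by \S\ref{SSPairs} the horizontal differential does not increase it.

Evaluate the derived tensor product from left to right. By Lemma~\ref{LTheta} and (\ref{EVanish}), any summand of $C_m$ with a non-pure factor is acyclic. The other summands are indexed by the words $(l,b_1,\dots,b_m,y)$ in the basis elements. Put $j=\sum_t\deg b_t+\deg y$. Such a summand has weight $qj$. Applying the isomorphisms $\theta$ in succession identifies its homology with the line $I\xi$, placed in degree $h=(q-1)j$. In particular,
\begin{equation}\label{EConc}
H_h(C_{m,*,w})=0\quad\text{unless}\quad qh=(q-1)w.
\end{equation}

\smallskip
\emph{Step 3: degeneration.} Let $h(w):=\lceil(q-1)w/q\rceil$. Define $C'_{m,h,w}$ to be $C_{m,h,w}$ if $h>h(w)$, the space of vertical cycles in $C_{m,h,w}$ if $h=h(w)$, and zero if $h<h(w)$. The function $h(w)$ is non-decreasing, and every weight component of the horizontal differential is a map of vertical complexes. Hence $C'$ is a sub-double complex of $C$.

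Let $H$ be the vertical homology of $C$, with the horizontal differential induced by the weight-preserving part of the horizontal differential of $C$. Taking classes of cycles in the degrees $h(w)$, and zero in higher degrees, defines a map $C'\to H$. It commutes with the differentials. Indeed, if $x\in C'_{m,h,w}$ is non-zero, then $qh\geq(q-1)w$. A component of the horizontal boundary of $x$ of weight $w'<w$ therefore satisfies $qh>(q-1)w'$, and it maps to zero in $H$ by (\ref{EConc}).

By (\ref{EConc}), both $C'\to C$ and $C'\to H$ are quasi-isomorphisms on all columns, and hence on total complexes. So $\Tor^T_*(N,M)$ is the homology of $H$.

\smallskip
\emph{Step 4: the differential of $H$.} Let $b,b',b''$ be basis elements of $A$ with $\deg b''=\deg b+\deg b'$, and let $\kappa$ be the coefficient of $b''$ in $bb'$. The scalars $\kappa$ are the structure constants of $G$. Multiplication followed by projection is the morphism of pairs
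$$\F b\otimes\F b'\to A\to\F b''$$
given by the scalar $\kappa$, and $\sT^q$ turns it into the scalar $\kappa^q$. By the naturality of $\mu$, the component of the multiplication of $T$ between the corresponding pure summands is $\kappa^q\mu_{\deg b,\deg b'}$. These are the only weight-preserving components between pure summands. The same description applies to the action on $M$ and, by Lemma~\ref{LCusp}, to the action on $N$.

By the compatibility in Lemma~\ref{LTheta}, each $\mu_{\deg b,\deg b'}$ induces the identity map between the lines $I\xi$ of Step~2. Therefore $H$ is the Frobenius twist of the bar complex
$$\big(L\otimes G^{\otimes m}\otimes\gr Y\big)_{m\geq0},$$
with the part of internal degree $j$ in the $m$th term placed in total degree $m+(q-1)j$. The theorem follows.
\end{proof}

\begin{Corollary}\label{CExt}
We have $\Ext^s_T(L^{[q]},T)\neq0$ if and only if $\Ext^i_G(L,G)_{2-j}\neq0$ for some $i,j$ with $i+(q-1)j=s$.
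\end{Corollary}
\begin{proof}
By Lemma~\ref{LDual}, the left module $T^*$ is $\sT^q(V\otimes Y)$ with $Y=(A^\vee)^n$. Here $\gr Y=(G^\vee)^n$. The space $\Ext^s_T(L^{[q]},T)$ is dual to $\Tor_s^T(L^{[q]},T^*)$, and $\Ext^i_G(L,G)_{2-j}$ is dual to $\Tor^G_i(L,G^\vee)_j$. Now apply Theorem~\ref{TTor}.
\end{proof}

\section{Double centralizer property}\label{SDCP}

\subsection{Fields}
We first combine the results of the last two sections.

\begin{Proposition}\label{PMain}
Let $\kk$ be an algebraically closed field of characteristic $p$, let $d\leq n$, and let $(\cJ_c)$ be a multiplicative family. If $p=0$ or $p>d$, then $\dep_{\cJ_d}P_d=\dep_{\cJ_1}A$.

Suppose that $0<p\leq d$, and that $f\in\fa$ is an idempotent with the following property: for all simple $\fa$-modules $L$ and all powers $q$ of $p$ with $1<q\leq d$, the module $L^{[q]}$ is torsion if and only if $Lf=0$. Then
$$\dep_{\cJ_d}P_d=\min\{\dep_{\cJ_1}A,\,\rho(A,\fa,f)\}.$$
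\end{Proposition}
\begin{proof}
Apply Proposition~\ref{PReduce}(i) and Lemma~\ref{LCusp}. The degree $c=1$ contributes $\dep_{\cJ_1}A$. By Corollary~\ref{CExt}, a degree $c=q>1$ contributes
$$\inf\{i+(q-1)j\mid\Ext^i_G(L,G)_{2-j}\neq0\text{ for some simple $L$ with $Lf=0$}\}.$$
Since $j\geq0$, the smallest of these contributions comes from $q=p$.

Fix $j$, and let $i$ be minimal such that $\Ext^i_G(-,G)_{2-j}$ is non-zero on $\fa/\fa f\fa$-modules. By long exact sequences, this functor is non-zero on a simple module, and it takes surjections to injections. So it is non-zero on $\fa/\fa f\fa$. Hence the contribution of $q=p$ is $\rho(A,\fa,f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(i)]
All numbers in the statement are unchanged by field extensions, so we may assume that $\kk$ is algebraically closed. Regard $Ae$ as a left $A$-pair with $(Ae)^\circ=\fa e$. Put $X:=(Ae)^\vee$ and
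$$\cJ_c:=\add\{\sT^c_{X^m}\mid m\geq1\}.$$
By (\ref{EResInd}), the module $\sT^c_{X^m}$ is a direct sum of tensor products $\bigotimes_r\sT^{\nu_r}_X$, and each of them already occurs for $m=n$. By Lemma~\ref{LDual}, the module $\sT^c_{X^n}$ is the dual of $\sT^c(M_n(Ae))=T^A_\fa(n,c)\xi^e$. Therefore $\cJ_c=\add(T^A_\fa(n,c)\xi^e)^*$ consists of injective modules. The family is multiplicative by (\ref{EResInd}).

By Lemma~\ref{LMuller}, we have $\dep_{\cJ_d}P_d=\dep(T,\xi^e)$ and $\dep_{\cJ_1}A=\dep(A,e)$, and the torsion modules are those killed by $\xi^e$. Finally, $\xi^e$ kills $L^{[q]}$ if and only if $Le=0$. Apply Proposition~\ref{PMain} with $f=e$.
\end{proof}

The terms of (\ref{ERho}) in low degrees are easy to describe.

\begin{Lemma}\label{LLow}
Over a field, we have $\Ext^i_G(\fa/\fa e\fa,G)_2\cong\Ext^i_\fa(\fa/\fa e\fa,A_\ev/\fa)$ for all $i$, and
$$\Hom_G(\fa/\fa e\fa,G)_1\cong\{x\in A_\od\mid x\fa e=0,\ xA_\od\subseteq\fa\}.$$
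\end{Lemma}
\begin{proof}
Take a graded projective resolution of $\fa/\fa e\fa$ living in non-negative degrees. Its degree $0$ part is a projective resolution over $\fa$. A homomorphism of degree $2$ from one of its terms to $G$ is the same as an $\fa$-homomorphism from the degree $0$ part to $G_2$. This gives the first isomorphism. The second is evaluation at $1$.
\end{proof}

Theorem~\ref{T2}(i) now gives the following criterion.

\begin{Corollary}\label{CField}
Let $\kk$ be a field of characteristic $p$ with $0<p\leq d\leq n$. Then $\xi^e$ is a double centralizer idempotent for $T^A_\fa(n,d)$ if and only if the following three conditions hold:
\begin{enumerate}
\item[(i)] $e$ is a double centralizer idempotent for $A$;
\item[(ii)] $\Ext^i_\fa(\fa/\fa e\fa,A_\ev/\fa)=0$ for $i=0,1$;
\item[(iii)] if $p=2$, no non-zero $x\in A_\od$ satisfies both $x\fa e=0$ and $xA_\od\subseteq\fa$.
\end{enumerate}
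\end{Corollary}

\subsection{Noetherian rings}

\begin{proof}[Proof of Theorem~\ref{T2}(ii)]
We have $T(\fp)=T^{A(\fp)}_{\fa(\fp)}(n,d)$. The characteristic $p$ of $\kk(\fp)$ satisfies $0<p\leq d$ if and only if $d!\in\fp$. Apply Lemma~\ref{LFibre} to $T$, substitute the formula of part (i), and apply Lemma~\ref{LFibre} to $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
For $d=1$, condition (\ref{ECrit}) is vacuous and $T=M_n(A)$. In general, $d!$ is not a zero divisor in $\kk$. So the primes $\fp$ containing $d!$ satisfy $\depth\kk_\fp\geq1$, with equality exactly when $\bar\kk:=\kk/d!\,\kk$ has depth $0$ at $\fp$. By Theorem~\ref{T2}(ii), we have $\dep(T,\xi^e)\geq2$ if and only if $\dep(A,e)\geq2$ and $\rho(A(\fp),\fa(\fp),e)\geq1$ for all of these depth $0$ primes of $\bar\kk$.

Consider the map of finitely generated projective $\kk$-modules
$$\psi:G_2\to\Hom_\kk(\fa e,G_2),\qquad x\mapsto(y\mapsto xy).$$
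By Lemma~\ref{LLow}, the inequality $\rho(A(\fp),\fa(\fp),e)\geq1$ says that $\psi(\fp)$ is injective. Apply Lemma~\ref{LFibre} over $\bar\kk$ to the two-term complex $\bar\kk\otimes\psi$. It shows that $\psi(\fp)$ is injective for all depth $0$ primes of $\bar\kk$ if and only if $\bar\kk\otimes\psi$ is injective. The last condition is (\ref{ECrit}).
\end{proof}

\subsection{Graded algebras and zigzag algebras}

\begin{Corollary}\label{CGraded}
Suppose that $A=A^0\oplus A^1\oplus A^2$ is a graded algebra with $\fa=A^0$, $A_\od=A^1$ and $A_\ev=A^0\oplus A^2$. Then, over any $\kk$ and for $d\leq n$,
$$\dep(T^A_\fa(n,d),\xi^e)=\dep(A,e).$$
\end{Corollary}
\begin{proof}
By Lemma~\ref{LFibre} we may assume that $\kk$ is a field, and by Theorem~\ref{T2}(i) that it has positive characteristic. We have $G\cong A$, and the $G$-module $\fa/\fa e\fa$ is killed by $e$. By Lemma~\ref{LMuller} and (\ref{EDep}), $\Ext^i_G(\fa/\fa e\fa,G)=0$ for $i<\dep(A,e)$. So $\rho(A,\fa,e)\geq\dep(A,e)$.
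\end{proof}

The extended zigzag algebra $Z$ of \cite[\S5.4]{KM1} is graded in this way by path length. Its basis consists of the idempotents $e_0,\dots,e_\ell$, the arrows $a_{i,i'}\in e_iZe_{i'}$ with $|i-i'|=1$, and the cycles $c_i=a_{i,i+1}a_{i+1,i}$ for $0\leq i<\ell$. We have $a_{i,i-1}a_{i-1,i}=c_i$ for $0<i<\ell$, and all other products of two arrows vanish.

\begin{proof}[Proof of Theorem~\ref{T3}]
Over a field, $e_iZ\cong(Ze_i)^*$ for $i<\ell$, and $e_\ell Z$ has the minimal injective resolution
$$0\to e_\ell Z\to e_{\ell-1}Z\to\dots\to e_0Z\to e_0Z\to\dots\to e_{\ell-1}Z\to(Ze_\ell)^*\to0.$$
The middle map is left multiplication by $c_0$, the last map is the projective cover, and the others are left multiplications by arrows. So $\dep(Z,e)=2\ell$ by Lemma~\ref{LMuller}. By Lemma~\ref{LFibre}, the same holds over any $\kk$. The case $d\leq n$ now follows from Corollary~\ref{CGraded}.

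Let $d>n$, and put $x:=\gamma_d(e_\ell E_{11})\neq0$. The space $e_\ell Ze$ is spanned by the odd element $a_{\ell,\ell-1}$. Therefore
$$x\,T^Z_\fz(n,d)\,\xi^e=\sT^d(E_{11}M_n(e_\ell Ze))\cong\Lambda^d(\kk^n)=0,$$
and $\lambda(x)=0$.
\end{proof}

\begin{Remark}
The choice of $\fa$ matters here. For $(Z,Z_\ev)$ we have $G_2=0$, and the element $a_{\ell-1,\ell}$ shows, via Lemma~\ref{LLow}, that $\rho(Z,Z_\ev,e)=p-1$. So over a field with $0<p\leq d\leq n$,
$$\dep(S^Z(n,d),\xi^e)=\min\{2\ell,\,p-1\}.$$
In particular, \cite[Theorem 5]{KM1} does not survive reduction modulo $2$. Over $\Z$, and for $2\leq d\leq n$, the depth for $S^Z(n,d)$ is $2$, whereas for $T^Z_\fz(n,d)$ it is $2\ell$.
\end{Remark}

\section{Dominant dimension}\label{SDom}

In this section $\kk=\F$ is an algebraically closed field of characteristic $p$, and $\cJ_c$ is the class of all projective-injective modules of degree $c$.

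\begin{Lemma}\label{LPI}
The family $(\cJ_c)$ is multiplicative.
\end{Lemma}
\begin{proof}
The functors $\Ind$ and $\Res$ are exact and adjoint on both sides, so they preserve projective and injective modules. It remains to show that an indecomposable projective-injective $\cT_c\otimes\cT_{c'}$-module $U$ lies in $\cJ_{c,c'}$. Being injective, $U$ is a summand of $J\boxtimes J'$ for some indecomposable injective modules $J$ and $J'$. Its restriction to the first factor is projective, and is a non-zero direct sum of copies of $J$, up to parity. So $J$ is projective, and likewise $J'$.
\end{proof}

Recall the idempotent $\varepsilon\in\fa$ chosen before Theorem~\ref{T4}.

\begin{Lemma}\label{LEnvelope}
Let $q>1$ be a power of $p>0$, and $L$ a simple $\fa$-module. The injective envelope of $L^{[q]}$ is projective if and only if $L\varepsilon\neq0$. In this case the injective $A$-module $(Af)^*$ is also projective, where $f\in\fa$ is a primitive idempotent with $Lf\neq0$.
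\end{Lemma}
\begin{proof}
Put $X:=(Af)^\vee$. Then $\gr X=(Gf)^\vee$ is the graded injective envelope of $L$ placed in degree $2$. By Lemma~\ref{LDual}, the module $J:=\sT^q_X$ is dual to the projective left module $\cT_q(\F,-)\gamma_q(f)$. So $J$ is injective, and
$$\Hom(N,J)\cong\big(N(\F)\gamma_q(f)\big)^*.$$
Taking $N$ cuspidal and simple, we see that $J=J_L\oplus J'$, where $J_L$ is the injective envelope of $L^{[q]}$, and the socle of $J'$ has no cuspidal constituent.

A non-cuspidal simple module $N$ embeds into some $\Ind_{c,c'}\Res_{c,c'}N$ with $c,c'>0$. So its injective envelope is a summand of an induced module. By (\ref{EVanish}), $\Tor_*(J',N')=0$ for all cuspidal left modules $N'$.

Suppose that $J_L$ is projective. Then $\Tor_s(J,N')=0$ for all $s>0$ and all cuspidal $N'$. By Theorem~\ref{TTor}, with sides interchanged, $\Tor^G_i(\gr X,L')_j=0$ for all simple left $\fa$-modules $L'$ unless $i=j=0$. Hence $\gr X$ is projective and generated in degree $0$. Being indecomposable, it is a summand of $G$. This means that $L\varepsilon\neq0$.

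Conversely, suppose that $L\varepsilon\neq0$, so that $f'G\cong\gr X$ for an idempotent $f'\in\fa$. Let $x\in\gr_0X=X^\circ$ be the image of $f'$. The map $f'A\to X$, $a\mapsto xa$, is a morphism of $A$-pairs which induces the given isomorphism on $\gr$. So it is an isomorphism of $A$-pairs. Thus $X$ is a projective $A$-module, and $J\cong\sT^q_{f'A}$ is projective, as is its summand $J_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
A simple module is torsion if and only if its injective envelope is not projective. So the formulas for $\domdim T$ follow from Proposition~\ref{PMain} and Lemmas~\ref{LPI} and~\ref{LEnvelope}.

The algebra $T$ is self-injective if and only if there are no non-zero torsion modules of degree $d$. If $p=0$ or $p>d$, then by Proposition~\ref{PReduce}(ii) and Lemma~\ref{LCusp} this means that $A$ is self-injective.

If $0<p\leq d$, it means that $A$ is self-injective and that $L\varepsilon\neq0$ for all simple $\fa$-modules $L$. The second condition implies the first, by the last statement of Lemma~\ref{LEnvelope}. The second condition also says that the graded injective envelopes of all simple modules placed in degree $2$ are summands of $G$. The number of these envelopes equals the number of isomorphism classes of indecomposable summands of $G$. So the condition holds if and only if $G$ is self-injective with socle contained in $G_2$.
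\end{proof}

\begin{Remark}
For $A=\F$ we have $G=\F$ and $\varepsilon=0$, and the only term in (\ref{ERho}) is $(i,j)=(0,2)$. This gives $\domdim S(n,d)=2(p-1)$ for $p\leq d\leq n$, as in \cite{FK}. For $A=Z$ we may take $\varepsilon=e$. The proofs of Corollary~\ref{CGraded} and Theorem~\ref{T3} then give $\domdim T^Z_\fz(n,d)=2\ell$ for $d\leq n$, in every characteristic.
\end{Remark}

\end{document}
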